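\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Tors}{\mathrm{Tors}}

\title[0-concordance and the Floer homology of fibers]{0-concordance preserves integer homology cobordism and the Floer homology of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Miller proved that rational homology sphere Seifert solids of $0$-concordant 2-knots are spin rational homology cobordant. We prove the integral version of their theorem. For $0$-concordant fibered 2-knots, with no restriction on the fibers, we show that after adding $S^1\times S^2$ summands the closed fibers are related by an integer homology cobordism which induces an isomorphism on Heegaard Floer homology. We also show that a fibered 2-knot has no inverse in the $0$-concordance monoid unless its closed fiber is a connected sum of copies of $S^1\times S^2$. It follows that the 2-twist spins of all nontrivial 2-bridge knots are linearly independent, and that a twist-spun knot has an inverse only if it is ribbon.
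\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper asks how much of a Seifert solid is remembered by the $0$-concordance class of a 2-knot. The relation of $0$-concordance is due to Melvin~\cite{melvin}, and its classes form a commutative monoid $\M$ under connected sum. Definitions are recalled in Section~\ref{sec:background}. We write $\mathring{Y}$ for a closed 3-manifold $Y$ with an open ball removed.

Sunukjian~\cite{sunukjian} used $d$-invariants to show that $\M$ is nontrivial. Dai and Miller~\cite{daimiller} then proved that if $0$-concordant 2-knots bound punctured rational homology spheres $\mathring{Y}_0$ and $\mathring{Y}_1$, then $Y_0$ and $Y_1$ are spin rational homology cobordant. They deduced that $\M$ contains $(\Z^{\ge0})^\infty$. Joseph~\cite{joseph} reproved this using Alexander ideals, and showed that a 2-knot with nonprincipal Alexander ideal has no inverse in $\M$. Our first result improves the coefficients in the Dai--Miller theorem.

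\begin{theorem}\label{thm:integral}
Let $S_0$ and $S_1$ be $0$-concordant 2-knots with Seifert solids $\mathring{Y}_0$ and $\mathring{Y}_1$, where $Y_0$ and $Y_1$ are rational homology spheres. Put $h=|H_1(Y_0)|\cdot|H_1(Y_1)|$, and give each $Y_i$ the spin structure induced by $S^4$. Then $Y_0$ and $Y_1$ are spin $\Z[1/h]$-homology cobordant. In particular, if they are integer homology spheres, then they are integer homology cobordant.
\end{theorem}

All of the examples in~\cite{daimiller} are fibered. For fibered 2-knots we can drop the homological hypothesis and obtain a much stronger conclusion. Here $\HF$ has coefficients in $\F=\Z/2$ and is summed over all spin$^c$ structures.

\begin{theorem}\label{thm:fibered}
Let $S_0$ and $S_1$ be $0$-concordant 2-knots with Seifert solids $\mathring{Y}_0$ and $\mathring{Y}_1$, and suppose that $\mathring{Y}_0$ is a fiber.
\begin{enumerate}
\item We have $\dim\HF(Y_1)\ge 2^{-b_1(Y_0)}\dim\HF(Y_0)$.
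\item If $\mathring{Y}_1$ is also a fiber, then for some $a,b\ge0$ there is a spin integer homology cobordism
\[
W\colon Y_0\,\#_a(S^1\times S^2)\longrightarrow Y_1\,\#_b(S^1\times S^2)
\]
which induces an isomorphism on $\HF$. If $Y_0$ and $Y_1$ are rational homology spheres, we may take $a=b=0$.
\end{enumerate}
\end{theorem}

Let $\tau^nK$ denote the $n$-twist spin of a classical knot $K$. For $n\neq0$, Zeeman~\cite{zeeman} showed that $\tau^nK$ is fibered, and we orient it so that its closed fiber is the cyclic branched cover $\Sigma_{|n|}(K)$. As in~\cite{daimiller}, a family in $\M$ is \emph{linearly independent} if distinct non-negative linear combinations of its members are distinct in $\M$.

Dai and Miller showed that the 2-twist spins of a family of 2-bridge knots are linearly independent if the family is independent in the classical concordance group. Joseph showed the same if the determinants are distinct primes. Neither hypothesis is needed.

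\begin{corollary}\label{cor:alternating}
Let $\mathcal{T}$ be a set of prime alternating knots, no two of which are isotopic or mutants. Then $\{\tau^2K\}_{K\in\mathcal{T}}$ is linearly independent in $\M$. In particular, this holds for the set of all nontrivial 2-bridge knots, with a chiral knot and its mirror counted separately.
\end{corollary}

\begin{proof}
Greene~\cite[Theorem 1.1]{greene} proved that the following are equivalent for two alternating knots: they are mutants; their double branched covers are orientation-preservingly diffeomorphic; these covers have isomorphic $\HF$, as absolutely graded, relatively spin$^c$-graded groups.

Suppose that $\#_i\,\tau^2K_i$ and $\#_j\,\tau^2K'_j$ are $0$-concordant, where $K_i,K_j'\in\mathcal{T}$ and repetitions are allowed. Their closed fibers are the double branched covers of the alternating knots $\#K_i$ and $\#K_j'$. The map induced by an integer homology cobordism respects both gradings. Theorem~\ref{thm:fibered} and Greene's theorem therefore give $\#\Sigma_2(K_i)\cong\#\Sigma_2(K_j')$ as oriented manifolds.

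For $n\ge2$, the $n$-fold cyclic branched cover of a prime knot is irreducible~\cite{plotnick} and is not $S^3$~\cite{smith}. So the summands on the two sides agree up to order. By Greene's theorem again, so do the $K_i$ and $K_j'$. For the last claim, nontrivial 2-bridge knots are prime and alternating, and are determined by their oriented double branched covers~\cite{schubert}.
\end{proof}

Theorem~\ref{thm:fibered} also detects classes on which the earlier obstructions vanish.

\begin{corollary}\label{cor:kernel}
There is an infinite linearly independent family in $\M$ whose members have trivial Alexander module and have Seifert solids $\mathring{Y}$ with $Y$ the boundary of an integer homology ball.
\end{corollary}

\begin{proof}
For $n\ge1$, let $J_n$ be the connected sum of $\tau^{6n+1}T(2,3)$ with its reverse. The closed fiber of $J_n$ is $\Sigma(2,3,6n+1)\,\#-\Sigma(2,3,6n+1)$, so $J_n$ has the two stated properties. By the computation for $\Sigma(2,3,6n+1)$ in~\cite[Section 8]{OSgraded} and the K\"unneth formula, $\HF$ of this fiber has Poincar\'e polynomial
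\[
p_n(x)=(n+1+nx)(n+1+nx^{-1}).
\]
By Theorem~\ref{thm:fibered}, a relation $\sum c_n[J_n]=\sum c'_n[J_n]$ implies $\prod p_n^{c_n}=\prod p_n^{c_n'}$. Comparing orders of vanishing at $x=-n/(n+1)$ gives $c_n=c_n'$.
\end{proof}

Dai and Miller asked whether $\M$ has torsion, and Joseph asked whether every $0$-slice 2-knot is ribbon. Theorem~\ref{thm:fibered} does not settle these questions even for twist-spun knots, since a fiber such as $\Sigma(2,3,5)\,\#-\Sigma(2,3,5)$ has the Floer homology of $S^3$ and bounds a homology ball. Using flat bundles in place of Floer homology, we can treat every fiber.

\begin{theorem}\label{thm:inverse}
Let $S$ be a fibered 2-knot, and suppose that $S\#J$ is $0$-slice for some 2-knot $J$. Then the closed fiber of $S$ is $\#_k(S^1\times S^2)$ for some $k\ge0$.
\end{theorem}

\begin{corollary}\label{cor:twist}
If $K$ is nontrivial and $|n|\ge2$, then $\tau^nK$ has no inverse in $\M$. Consequently, a twist-spun knot has an inverse in $\M$ if and only if it is ribbon, and no twist-spun knot represents a nontrivial torsion class.
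\end{corollary}

\begin{proof}
By the facts quoted in the proof of Corollary~\ref{cor:alternating}, $\Sigma_{|n|}(K)$ has an irreducible summand other than $S^3$, so Theorem~\ref{thm:inverse} applies. The remaining twist-spun knots are spun or unknotted~\cite{zeeman}, and hence ribbon.
\end{proof}

\begin{remark}
If a closed 3-manifold $Y$ embeds in $S^4$, then $\mathring{Y}$ is a Seifert solid for the unknot. Taking $Y=L(p,1)\,\#-L(p,1)$ with $p$ odd shows that $h$ must be inverted in Theorem~\ref{thm:integral}. Taking $Y=\Sigma(2,3,7)\,\#-\Sigma(2,3,7)$ shows that Theorem~\ref{thm:fibered}(2) fails for general Seifert solids. The $S^1\times S^2$ summands in Theorems~\ref{thm:fibered} and~\ref{thm:inverse} are also necessary, since the spun trefoil is ribbon and has closed fiber $\#_2(S^1\times S^2)$.
\end{remark}

\begin{remark}
We begin, as Dai and Miller do, with the region between two Seifert solids in a cyclic cover. The new step is to consider the next such region as well, and to identify the composite of the two (Proposition~\ref{prop:key}). This step places no hypothesis on the Seifert solids.

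Several other ideas are borrowed. Daemi, Lidman, Vela-Vick and Wong~\cite{DLVW} used the effect of surgery along loops on Floer cobordism maps to study ribbon homology cobordisms. The use of the Gerstenhaber--Rothaus theorem for ribbon concordance goes back to Gordon~\cite{gordon}, and it is combined with Chern--Simons invariants in~\cite{DLVW}. Cochran~\cite{cochran} proved the conclusion of Theorem~\ref{thm:inverse} when $S$ itself is ribbon, and Taniguchi~\cite{taniguchi} showed that $SU(2)$ Chern--Simons invariants can obstruct a 2-knot from being ribbon. Floer maps of a homology $S^1\times S^3$ cut open along a 3-manifold are studied for other purposes in~\cite{LRS,kuhrman}.
\end{remark}

We do not decide whether $\M$ has torsion. We also leave open the following strengthening of Theorem~\ref{thm:fibered}.

\begin{question}
Are the closed fibers of $0$-concordant fibered 2-knots diffeomorphic, up to $S^1\times S^2$ summands?
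\end{question}

\noindent
The answer is yes if one closed fiber is $\#_k(S^1\times S^2)$, by Theorem~\ref{thm:inverse}. It is also yes if both are double branched covers of alternating knots, by the proof of Corollary~\ref{cor:alternating}.

\section{Background and Definitions}\label{sec:background}

All manifolds are smooth and oriented, and Seifert solids are connected. A Seifert solid is a \emph{fiber} if it is a page of an open book decomposition of $S^4$ whose binding is the 2-knot.

\begin{definition}
Consider a concordance in $S^4\times I$ from a 2-knot $S$ to a 2-knot $R$, on which projection to $I$ is Morse. It is a \emph{$0$-concordance} if every regular level is a union of spheres. It is a \emph{ribbon concordance from $S$ to $R$} if all critical points have index $0$ or $1$. When $S$ is the unknot, $R$ is called \emph{$0$-slice} or \emph{ribbon}, respectively.
\end{definition}

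\begin{lemma}[Sunukjian~\cite{sunukjian}; see also~\cite{daimiller,joseph}]\label{lem:common}
If $S_0$ and $S_1$ are $0$-concordant, then there are ribbon concordances from $S_0$ and from $S_1$ to a common 2-knot $R$.
\end{lemma}

By a \emph{cobordism} $C\colon\partial_-C\to\partial_+C$ we mean a connected cobordism between closed connected 3-manifolds. We write $C'\circ C$ for $C$ followed by $C'$. For the sake of Floer homology, each cobordism carries an arc joining basepoints in its two ends. All connected sums, handle attachments and surgeries take place away from this arc.

Let $X(S)$ be the result of surgery on $S^4$ along $S$. It is a homology $S^1\times S^3$, and we denote the core of the added $S^1\times B^3$ by $m$. A Seifert solid $\mathring{Y}$ closes up to a copy of $Y$ in $X(S)$ which meets $m$ once and is dual to the generator $\phi\in H^1(X(S))$ determined by the orientations. Cutting $X(S)$ along $Y$ gives a cobordism
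\[
E\colon Y\to Y,
\]
whose arc comes from $m$. We write $E^N$ for the $N$-fold composite. If $\mathring{Y}$ is a fiber, then $E^N$ is the mapping cylinder of a diffeomorphism.

The two spin structures on $X(S)$ differ by $\phi$, so they agree on $Y$. One of them agrees with that of $S^4$ on the knot exterior. Thus both restrict to the spin structure on $Y$ induced by $S^4$, which we call \emph{preferred}.

\begin{lemma}\label{lem:handles}
Suppose that there is a ribbon concordance from $S$ to $R$, and let $\mathring{Y}$ be a Seifert solid for $S$. Then $(X(R),m)$ is obtained from
\[
X^+=X(S)\,\#_n(S^1\times S^3),
\]
with the sums taken away from $Y\cup m$, by surgery on framed loops $\lambda_1,\dots,\lambda_n$ disjoint from $m$ such that:
\begin{enumerate}
\item each $\lambda_j$ has algebraic intersection number zero with $Y$;
\item if $\Sigma_l$ is the sphere $\{pt\}\times S^3$ in the $l$th summand, then the matrix $(\lambda_j\cdot\Sigma_l)$ is invertible over $\Z$.
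\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of the concordance is built from the exterior of $S$ by attaching $n$ five-dimensional 1-handles and $n$ 2-handles, for some $n$; see~\cite{gordon} and~\cite[Section 2]{joseph}. Gluing in $S^1\times B^3\times I$ gives a 5-manifold $T$ with ends $X(S)$ and $X(R)$, which is a homology cobordism by Alexander duality. The level above the 1-handles is $X^+$, and we let the $\lambda_j$ be the attaching circles of the 2-handles. The matrix in (2) is the cellular boundary map of $(T,X(S))$, so it is invertible.

The class $\phi$ extends over $T$. By sliding one foot of each 1-handle around parallel copies of $m$, we arrange that the extension vanishes on the $S^1\times S^3$ summands of $X^+$. Its restriction to $X^+$ is then dual to $Y$. Since it vanishes on the attaching circles, (1) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:integral}}\label{sec:integral}

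We will show that a $0$-concordance produces cobordisms between the Seifert solids in both directions, whose composites are controlled in the following sense.

\begin{definition}
A \emph{nonsingular modification} of a cobordism $C$ is the result of surgery on $C\,\#_r(S^1\times S^3)$ along $s$ disjoint framed loops, such that the $s\times r$ matrix of their intersection numbers with the spheres $\{pt\}\times S^3$ has rank $s$ over every field.
\end{definition}

\begin{proposition}\label{prop:key}
Let $S_0$ and $S_1$ be $0$-concordant 2-knots with arbitrary Seifert solids $\mathring{Y}_0$ and $\mathring{Y}_1$, and let $E_i$ be $X(S_i)$ cut along $Y_i$. Then there are $N\ge1$ and cobordisms $A\colon Y_0\to Y_1$ and $B\colon Y_1\to Y_0$ such that:
\begin{enumerate}
\item the preferred spin structures extend over $A$ and over $B$;
\item surgery on some framed loops turns $B\circ A$ into a nonsingular modification of $E_0^N$;
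\item surgery on some framed loops turns $A\circ B$ into a nonsingular modification of $E_1^N$.
\end{enumerate}
\end{proposition}

We first consider a single ribbon concordance, with the notation of Lemma~\ref{lem:handles}. The following is a surgery description of the stabilized Seifert solids of~\cite{yanagawa,sunukjian}.

Arrange that $Y$ meets the neighborhood $S^1\times B^3$ of each $\lambda_j$ in finitely many balls $\{pt\}\times B^3$. The corresponding points of $S^1=\partial D^2$ have signs summing to zero. We can therefore pair positive with negative points by disjoint chords $c\subset D^2$. The surgery replaces $S^1\times B^3$ by $D^2\times S^2$. Removing the balls from $Y$ and adding the tubes $c\times S^2$ gives
\[
Y'\cong Y\,\#_k(S^1\times S^2)\subset X(R),
\]
where $k$ is the total number of chords. This manifold meets $m$ exactly once, positively, so it is dual to the generator $\phi$ of $H^1(X(R))$. Let $E'$ be $X(R)$ cut along $Y'$.

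Let $U\colon Y'\to Y$ be given by attaching a 3-handle along a sphere $\{pt\}\times S^2$ in each tube. Let $U^\dagger\colon Y\to Y'$ be the reversed cobordism, which consists of 1-handles. We use the standard descriptions of the two doubles:
\begin{itemize}
\item $U\circ U^\dagger$ is $(Y\times I)\,\#_k(S^1\times S^3)$, where each sphere $\{pt\}\times S^3$ is the union of the cocore of a 1-handle and the core of a 3-handle;
\item $U^\dagger\circ U$ is obtained from $Y'\times I$ by surgery on the $k$ 2-spheres, placed in $Y'\times\{1/2\}$. Hence surgery on $k$ loops turns $U^\dagger\circ U$ into $Y'\times I$.
\end{itemize}

\begin{lemma}\label{lem:tubes}
For every $N\ge1$, the cobordism $U\circ(E')^N\circ U^\dagger$ is a nonsingular modification of $E^N$.
\end{lemma}

\begin{proof}
View $(E')^N$ as the region between a lift of $Y'$ and its $N$th translate in the infinite cyclic cover of $X(R)$. The corresponding region in the cover of $X^+$ is $G=E^N\,\#_{nN}(S^1\times S^3)$.

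The lifts of the surgery regions $D^2\times S^2$ meet $(E')^N$ in finitely many pieces $\Delta\times S^2$. Each $\Delta$ is a subdisk of a lifted copy of $D^2$, bounded by arcs of $\partial D^2$ and by a possibly empty set of chords. These chords correspond to the $2k$ tubes in $\partial(E')^N$. Each of them is a side of exactly one $\Delta$, because the region lies on only one side of its boundary.

For each $\Delta$, perform surgery on a sphere $\{pt\}\times S^2$ in the interior of $\Delta\times S^2$. This replaces $\Delta\times S^2$ by $\partial\Delta\times B^3$. Over the arcs of $\partial D^2$, this restores the neighborhoods of the lifted $\lambda_j$ in $G$. Over each chord $c$, it attaches a 1-handle $c\times B^3$ to $\partial G$. The result is thus $U^\dagger\circ G\circ U$. Reversing these surgeries, we see that $U\circ(E')^N\circ U^\dagger$ is obtained from
\[
(U\circ U^\dagger)\circ G\circ(U\circ U^\dagger)=E^N\,\#_{nN+2k}(S^1\times S^3)
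\]
by surgery on the loops $\partial\Delta$.

Suppose that $\sum a_\Delta\,\partial\Delta$, with coefficients in a field $\Bbbk$, has zero intersection with each of the $nN+2k$ spheres. The sphere associated to a chord meets exactly one of the loops, in one point. So $a_\Delta=0$ whenever $\Delta$ has a chord as a side. Every remaining loop is a whole lift of some $\lambda_j$ lying in $G$, and it misses the lifts of the $\Sigma_l$ outside $G$. The remaining coefficients therefore form a row vector over $\Bbbk[t^{\pm1}]$ which annihilates the equivariant intersection matrix $\Gamma(t)$ of the $\lambda_j$ with the $\Sigma_l$. By Lemma~\ref{lem:handles}, $\det\Gamma(1)=\pm1$. Hence $\det\Gamma(t)\neq0$ in $\Bbbk[t^{\pm1}]$, and all of the $a_\Delta$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $R$ be as in Lemma~\ref{lem:common}. Applying the construction above to both ribbon concordances gives $Y_i'\subset X(R)$, together with cobordisms $E_i'$ and $U_i$. Let $t$ be the positive deck transformation of the infinite cyclic cover of $X(R)$. By compactness, we can choose lifts and an integer $N$ so that
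\[
Y_0',\quad Y_1',\quad t^NY_0',\quad t^NY_1'
\]
are disjoint and occur in this order. Let $V$ be the region between the first two, and $V'$ the region between the middle two. Their arcs are given by the lift of $m$. Then $V'\circ V=(E_0')^N$ and $V\circ V'=(E_1')^N$. Set
\[
A=U_1\circ V\circ U_0^\dagger,\qquad B=U_0\circ V'\circ U_1^\dagger.
\]
Surgery on loops in $U_1^\dagger\circ U_1$ turns $B\circ A$ into $U_0\circ(E_0')^N\circ U_0^\dagger$. So (2) follows from Lemma~\ref{lem:tubes}, and (3) is symmetric.

A spin structure on $X(R)$ lifts to $V$ and $V'$ and extends over the 3-handles attached to their ends. To identify it on $Y_i$, restrict it to the complement of the $\lambda_j$ in the manifold $X^+$ associated to $S_i$. Deleting circles or points from a 4-manifold does not change its set of spin structures. Thus on a punctured copy of $Y_i$ it agrees with a spin structure coming from $X(S_i)$, which proves (1).
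\end{proof}

Now fix a field $\Bbbk$. For a cobordism $C$, put
\[
\beta(C)=\dim H_2(C,\partial_-C;\Bbbk),\qquad \beta_\pm(C)=\dim H_1(C,\partial_\pm C;\Bbbk).
\]
By duality, $H_2(C,\partial_+C;\Bbbk)$ has dimension $\beta(C)$ and $H_3(C,\partial_\mp C;\Bbbk)$ has dimension $\beta_\pm(C)$. Thus $C$ is a $\Bbbk$-homology cobordism exactly when all three numbers vanish, and
\begin{equation}\label{eq:euler}
\chi(C)=\beta(C)-\beta_-(C)-\beta_+(C).
\end{equation}
Surgery on a loop raises $\chi$ by two and divides each $H_1(C,\partial_\pm C;\Bbbk)$ by the class of the loop. By~\eqref{eq:euler}, surgery on loops never decreases $\beta$, and it preserves $\beta$ if the loops are independent in both of these groups. In particular, nonsingular modifications preserve $\beta$.

\begin{lemma}\label{lem:beta}
In Proposition~\ref{prop:key}, suppose that for each $i$ either $\mathring{Y}_i$ is a fiber or $Y_i$ is a $\Bbbk$-homology sphere. Then $\beta$ vanishes on $B\circ A$, $A\circ B$, $A$ and $B$.
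\end{lemma}

\begin{proof}
We use $\Bbbk$ coefficients. If $\mathring{Y}_i$ is a fiber, then clearly $\beta(E_i)=0$. If $Y_i$ is a $\Bbbk$-homology sphere, then
\[
H_2(E_i,\partial_-E_i)\cong H_2(E_i)\cong H^2(E_i,\partial E_i)\cong H^2(X(S_i),Y_i)=0.
\]
In either case, the exact sequence of a triple gives $\beta(E_i^N)=0$. The discussion above now yields $\beta(B\circ A)=\beta(A\circ B)=0$.

Consider the map $j\colon H_2(Y_1)\to H_2(A,Y_0)$. Regarding $Y_1$ as the outgoing end of $A\circ B$, we can factor $j$ as
\[
H_2(Y_1)\to H_2(A\circ B,\partial_-(A\circ B))\to H_2(A\circ B,B)\cong H_2(A,Y_0).
\]
The second group is zero, so $j=0$. On the other hand, the triple $(B\circ A,A,Y_0)$ gives an exact sequence
\[
H_3(B,Y_1)\to H_2(A,Y_0)\to H_2(B\circ A,\partial_-(B\circ A))=0,
\]
whose first map factors through $j$. Hence $\beta(A)=0$. The argument for $B$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
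Choose disjoint loops in $A$ representing a basis of $H_1(A;\Z)/\Tors$. Let $W$ be the result of surgery on them, with the framings for which the spin structure extends.

Let $\Bbbk$ be $\Q$ or $\Z/p$, where $p$ is a prime not dividing $h$. By Lemma~\ref{lem:beta}, $H_2(A;\Bbbk)\cong H_2(A,Y_0;\Bbbk)=0$. By universal coefficients, $H_1(A;\Z)$ has no $p$-torsion for any such $p$. The loops therefore form a basis of $H_1(A;\Bbbk)\cong H_1(A,Y_i;\Bbbk)$ for both $i$. It follows that $\beta_\pm(W)=0$ and $\beta(W)=\beta(A)=0$. As this holds for all of these fields, $W$ is a $\Z[1/h]$-homology cobordism.
\end{proof}

\section{Proof of Theorem~\ref{thm:fibered}}\label{sec:fibered}

For a manifold $M$, write $H(M)=(H_1(M;\Z)/\Tors)\otimes\F$. We use the same symbol for a class and for its images under inclusions. A cobordism $C$ and an element $\xi\in\Lambda^*H(C)$ determine a map
\[
F_C(\xi)\colon\HF(\partial_-C)\to\HF(\partial_+C),
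\]
summed over spin$^c$ structures and linear in $\xi$. We put $F_C=F_C(1)$. We need the following standard properties~\cite{OStriangles,JTZ,zemke}.

\begin{enumerate}
\item[(F1)] We have $F_{C'\circ C}(\xi\wedge\xi')=F_{C'}(\xi')\circ F_C(\xi)$ for $\xi\in\Lambda^*H(C)$ and $\xi'\in\Lambda^*H(C')$. The maps $F_{Y\times I}(\xi)$ give the usual action of $\Lambda^*H(Y)$ on $\HF(Y)$. Mapping cylinders induce isomorphisms.
\item[(F2)] We have $\HF(Y\#(S^1\times S^2))=\HF(Y)\otimes\langle\theta^+,\theta^-\rangle$. The space $H(Y)$ acts on the first factor, and the new circle acts by $\theta^+\mapsto\theta^-\mapsto0$. A 1-handle induces $x\mapsto x\otimes\theta^+$. A 2-handle along a $0$-framed unknot induces $x\mapsto x\otimes\theta^-$. A 3-handle induces $x\otimes\theta^+\mapsto0$ and $x\otimes\theta^-\mapsto x$.
\end{enumerate}

These have two consequences. First, an $S^1\times S^3$ summand is a 1-handle followed by a 3-handle. If $\epsilon$ is the class of its circle factor and $\xi\in\Lambda^*H(C)$, we get
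\begin{equation}\label{eq:sum}
F_{C\#(S^1\times S^3)}(\xi)=0,\qquad F_{C\#(S^1\times S^3)}(\epsilon\wedge\xi)=F_C(\xi).
\end{equation}
Second, let $C'$ be obtained from $C$ by surgery on a framed loop $\lambda$, and let $\bar\xi$ be the image of $\xi$ under the surjection $\Lambda^*H(C)\to\Lambda^*H(C')$. Then, as in~\cite{DLVW},
\begin{equation}\label{eq:surgery}
F_{C'}(\bar\xi)=F_C(\lambda\wedge\xi).
\end{equation}
To see this, join $\lambda$ to $\partial_-C$ by an arc. A regular neighborhood of the union of these three sets is a 1-handle cobordism $C_1$, and $C=C_2\circ C_1$ with $H(C_2)=H(C)$. Surgery replaces $C_1$ by a 2-handle along a $0$-framed unknot. Both sides of~\eqref{eq:surgery} thus send $x$ to $F_{C_2}(\xi)(x\otimes\theta^-)$.

For the rest of this section $\mathring{Y}_0$ is a fiber, $A$ and $B$ are as in Proposition~\ref{prop:key}, and $D=B\circ A$. We identify $Y_0$ with $\partial_-D$. For a subspace $L\subset H(D)$, let $\omega_L$ be the wedge product of a basis of $L$.

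\begin{lemma}\label{lem:L}
There is a subspace $L\subset H(D)$ such that $F_D(\omega_L)$ is an isomorphism, and such that $L$ and the image of $H(Y_0)$ together span $H(D)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key}, there is a cobordism $D'$ obtained both from $D$ by surgery on loops $\mu_1,\dots,\mu_k$, and from $Z=E_0^N\,\#_r(S^1\times S^3)$ by surgery on loops $\lambda_1,\dots,\lambda_s$. Moreover
\[
H_1(Z;\F)=H_1(Y_0;\F)\oplus\langle\epsilon_1,\dots,\epsilon_r\rangle,
\]
and the $\lambda_j$ have independent projections to the second summand. Choose loops $\nu_1,\dots,\nu_{r-s}$ in $Z$ which complete these projections to a basis. Choose classes $\nu_j'\in H_1(D)$ with the same images as the $\nu_j$ in $H_1(D')$. Write $\lambda$, $\mu$, $\nu$ and $\nu'$ for the wedge products of these four lists.

The element $\lambda\wedge\nu$ equals $\epsilon_1\wedge\dots\wedge\epsilon_r$ plus terms which omit some $\epsilon_l$. By~\eqref{eq:surgery} and~\eqref{eq:sum},
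\[
F_D(\mu\wedge\nu')=F_{D'}(\bar\nu)=F_Z(\lambda\wedge\nu)=F_{E_0^N},
\]
which is an isomorphism. In particular $\mu\wedge\nu'\ne0$, so it equals $\omega_L$, where $L$ is the span of the $\mu_j$ and $\nu_j'$. Finally, $H(D)/L$ is a quotient of
\[
H_1(D;\F)/\langle\mu_i,\nu_j'\rangle\cong H_1(Z;\F)/\langle\lambda_i,\nu_j\rangle,
\]
which is spanned by $H_1(Y_0;\F)$.
\end{proof}

Note that $H(D)=H_A+H_B$, where $H_A$ and $H_B$ are the images of $H(A)$ and $H(B)$.

\begin{proof}[Proof of Theorem~\ref{thm:fibered}(1)]
The codimension $c$ of $L$ is at most $b_1(Y_0)$. The subspace $(L\cap H_A)+(L\cap H_B)$ has codimension at most $2c$ in $H(D)$, and hence at most $c$ in $L$. So $L$ has a basis in which all but at most $c$ vectors lie in $H_A$ or in $H_B$. Expanding the other vectors writes $\omega_L$ as a sum of at most $2^c$ terms $\xi\wedge\xi'$, with $\xi\in\Lambda^*H(A)$ and $\xi'\in\Lambda^*H(B)$. By (F1), the isomorphism $F_D(\omega_L)$ is a sum of at most $2^c$ maps which factor through $\HF(Y_1)$.
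\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibered}(2)]
Lemma~\ref{lem:beta} now applies over every field. By universal coefficients, the integral groups $H_1(A,Y_0)$, $H_1(A,Y_1)$ and $H_1(D,Y_0)$ are free. Choose disjoint loops $\gamma_1,\dots,\gamma_a$ and $\delta_1,\dots,\delta_b$ in $A$ representing bases of the first two. Since $H_1(Y_i;\Q)$ injects into $H_1(A;\Q)$, we have
\begin{equation}\label{eq:betti}
b_1(Y_0)+a=b_1(Y_1)+b.
\end{equation}
By Lemma~\ref{lem:L}, we can choose $y_j\in H(Y_0)$ so that $\gamma_j'=\gamma_j+y_j\in H(A)$ maps into $L$. Put $\gamma'=\gamma_1'\wedge\dots\wedge\gamma_a'$. We claim that for $x\in\HF(Y_0)$,
\begin{equation}\label{eq:detect}
\text{if }F_A(\gamma'\wedge\xi)(x)=0\text{ for all }\xi\in\Lambda^*H(A),\text{ then }x=0.
\end{equation}
Indeed, $H_1(A,Y_0;\F)$ injects into $H_1(D,Y_0;\F)$ because $H_2(B,Y_1;\F)=0$. The latter group is a quotient of $H(D)$, because $H_1(D,Y_0)$ is free. So the $\gamma_j'$ are independent in $L$, and $\omega_L$ is divisible by $\gamma'$. By (F1), the isomorphism $F_D(\omega_L)$ is then a sum of maps of the form $F_B(\xi')\circ F_A(\gamma'\wedge\xi)$. This proves~\eqref{eq:detect}.

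We next construct $W$. Join the $\gamma_j$ to $Y_0$ and the $\delta_j$ to $Y_1$ by disjoint arcs. Removing regular neighborhoods of the two resulting complexes gives a decomposition $A=T_1\circ W\circ T_0$. Here $T_0$ consists of $a$ 1-handles, $T_1$ consists of $b$ 3-handles, and $W$ is a spin cobordism between
\[
Y_0^+=Y_0\,\#_a(S^1\times S^2)\quad\text{and}\quad Y_1^+=Y_1\,\#_b(S^1\times S^2).
\]
The manifold $A$ is obtained from $W$ by attaching $a+b$ 3-handles to its boundary. Hence $H_1(W)=H_1(A)$, and $H_1(Y_0^+)$ and $H_1(Y_1^+)$ both surject onto this group. Also $\chi(W)=\chi(A)+a+b=0$, by~\eqref{eq:euler}. Applying~\eqref{eq:euler} to $W$ shows that $\beta(W)=\beta_\pm(W)=0$ over every field. So $W$ is an integer homology cobordism, and we identify $H(Y_0^+)=H(A)=H(Y_1^+)$.

By (F2), the map
\[
\Lambda^*\langle\gamma_1',\dots,\gamma_a'\rangle\otimes\HF(Y_0)\to\HF(Y_0^+),\qquad \zeta\otimes x\mapsto\zeta\cdot F_{T_0}(x),
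\]
is an isomorphism. This is clear when all $y_j=0$, and the $y_j$ only contribute terms with fewer factors of $\theta^-$. By (F1), the kernel of $F_W$ is preserved by the $\gamma_j'$. If it contains a nonzero element, we multiply that element by the $\gamma_j'$ for as long as the result stays nonzero. This produces an element $\gamma'\cdot F_{T_0}(x)$ of the kernel with $x\neq0$. But then, for every $\xi$,
\[
F_A(\gamma'\wedge\xi)(x)=F_{T_1}\big(\xi\cdot F_W(\gamma'\cdot F_{T_0}(x))\big)=0,
\]
contradicting~\eqref{eq:detect}. So $F_W$ is injective. By~\eqref{eq:betti}, this gives
\[
2^{-b_1(Y_0)}\dim\HF(Y_0)\le2^{-b_1(Y_1)}\dim\HF(Y_1).
\]
Exchanging $S_0$ and $S_1$ gives the opposite inequality. Equality therefore holds, and $F_W$ is an isomorphism.

Finally, suppose that $Y_0$ and $Y_1$ are rational homology spheres. Then both free groups $H_1(A,Y_i)$ equal $H_1(A)/\Tors$. As in the proof of Theorem~\ref{thm:integral}, surgery on $A$ along the $\gamma_j$ gives a spin integer homology cobordism $W_0\colon Y_0\to Y_1$. Here all $y_j=0$, so $F_{W_0}=F_A(\gamma')$ by~\eqref{eq:surgery}. Since $\gamma'$ has top degree in $\Lambda^*H(A)$, statement~\eqref{eq:detect} says that this map is injective. Its source and target have the same dimension, so it is an isomorphism.
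\end{proof}

\section{Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

We will use Proposition~\ref{prop:key} to extend flat bundles over a cobordism to $S^3$, and then find a flat bundle which cannot extend. The first step relies on the following.

\begin{theorem}[Gerstenhaber--Rothaus~\cite{GR}]\label{thm:GR}
A system of $s$ equations in $r$ unknowns with coefficients in a compact connected Lie group has a solution in that group, provided that its matrix of exponent sums has rank $s$ over $\Q$.
\end{theorem}

\noindent
The theorem is usually stated with $r=s$. The general case follows by setting $r-s$ suitable unknowns equal to the identity.

For the second step we use an invariant of Atiyah, Patodi and Singer~\cite{APS}. Let $Y$ be a closed Riemannian spin 3-manifold. For an orthogonal or unitary representation $\alpha$ of $\pi_1(Y)$, put
\[
\bar\eta(\alpha)=\tfrac12\big(\eta(D_\alpha)+\dim_{\mathbb{C}}\ker D_\alpha\big),
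\]
where $D_\alpha$ is the Dirac operator twisted by $\alpha$. For $\alpha\colon\pi_1(Y)\to O(d)$, define
\[
e(Y,\alpha)=\tfrac12\big(\bar\eta(\alpha)-d\,\bar\eta(1)\big)\in\R/\Z,
\]
and extend additively to virtual representations. On a spin 4-manifold, the Dirac operator twisted by a real bundle is quaternionic, and so is the Atiyah--Patodi--Singer boundary condition. Its complex index is therefore even. By the index theorem of~\cite{APS}, $e$ is independent of the metric and is invariant under spin cobordisms over which the representation extends.

\begin{lemma}\label{lem:cover}
Let $P$ be a closed irreducible 3-manifold with $\pi_1(P)\ne1$. Then $P$ has a finite cover $Q$ such that either $H_1(Q;\Z)$ has torsion, or there is a map $Q\to T^3$ of odd degree.
\end{lemma}

\begin{proof}
If $\pi_1(P)$ is finite, take the cover corresponding to a nontrivial cyclic subgroup. Otherwise $P$ is aspherical. We use two consequences of geometrization and the work of Agol and Wise, for which see~\cite{agol,AFW}. A closed aspherical 3-manifold has a finite cover with $b_1>0$. Moreover its fundamental group is good in the sense of Serre, so that each class in its second cohomology with $\F$ coefficients vanishes in some finite regular cover.

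After passing to a cover with $b_1>0$, choose $0\neq u\in H^2(P;\F)$ and a finite regular cover in which $u$ vanishes. The intermediate cover corresponding to a Sylow 2-subgroup has odd degree, so $u$ is nonzero there by transfer. Above it lies a tower of double covers. Hence there is a finite cover $Q$ on which $u\neq0$, and a double cover of $Q$ on which $u=0$.

Let $x\in H^1(Q;\F)$ classify this double cover. By the Gysin sequence, $u=xy$ for some $y\in H^1(Q;\F)$. By Poincar\'e duality, $xyz\neq0$ for some $z\in H^1(Q;\F)$. If $H_1(Q;\Z)$ is torsion-free, then $x$, $y$ and $z$ lift to integral classes, and these define a map to $T^3$ of odd degree.
\end{proof}

\begin{lemma}\label{lem:eta}
Let $P$ be as in Lemma~\ref{lem:cover}, with any spin structure. Then for some $d$ there is a representation $\alpha\colon\pi_1(P)\to SO(d)$ with $e(P,\alpha)\neq0$.
\end{lemma}

\begin{proof}
Give the cover $Q$ the lifted metric and spin structure. We first find a virtual orthogonal representation $v$ of $\pi_1(Q)$ with dimension zero, trivial determinant, and $e(Q,v)\neq0$.

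Suppose that $H_1(Q;\Z)$ has torsion. The linking form is nondegenerate, and each torsion class in $H^2(Q;\Z)$ is the Chern class of a flat line bundle. So there are characters $\psi,\psi'\colon\pi_1(Q)\to U(1)$ whose Chern classes have nonzero linking number. Let $v$ be the real virtual representation underlying $w=(1-\psi)(1-\psi')$. Complex conjugate representations have the same $\bar\eta$, so $e(Q,v)=\bar\eta(w)$ modulo $\Z$.

Now $Q$ spin bounds a 4-manifold $Z$ built from a ball and 2-handles. The restriction $H^2(Z)\to H^2(Q)$ is onto, so the two flat bundles extend to line bundles $\mathcal{L}$ and $\mathcal{L}'$ on $Z$, with connections that are flat near $Q$. The index theorem gives
\[
\bar\eta(w)\equiv\pm\int_Zc_1(\mathcal{L})\wedge c_1(\mathcal{L}')\pmod{\Z}.
\]
Up to sign, the right side is the usual four-dimensional formula for the linking number. Hence $e(Q,v)\ne0$.

Suppose instead that $f\colon Q\to T^3$ has odd degree. Let $\ell_1,\ell_2,\ell_3$ be the sign characters of the three circle factors, and put
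\[
w=(1-\ell_1)(1-\ell_2)(1-\ell_3),\qquad v=f^*w.
\]
These have dimension zero and trivial determinant. Fix a flat metric and a spin structure on $T^3$. Twisting by the eight characters in $w$ produces each of the eight spin structures once. All eight Dirac operators have symmetric spectrum. Exactly one has a kernel, and this kernel has complex dimension two. Thus $e(T^3,w)=1/2$.

By the stable splitting of $T^3$, the group $\Omega_3^{spin}(T^3)$ is generated by the identity map and by classes coming from the three coordinate 2-tori. Since $w$ restricts to zero on each of these tori, $e(Q,v)=\deg(f)/2\neq0$ in $\R/\Z$.

In either case, induce $v$ up to $\pi_1(P)$ and write the result as a difference $\alpha_+-\alpha_-$ of orthogonal representations. The Dirac operator on $P$ twisted by an induced representation is isomorphic to the corresponding operator on $Q$. Hence
\[
e(P,\alpha_+)-e(P,\alpha_-)=e(Q,v)\neq0.
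\]
Since $v$ has dimension zero, the determinant of its induction is the composite of $\det v$ with the transfer. So $\det\alpha_+=\det\alpha_-$. The representations $\alpha_\pm\oplus\det\alpha_\pm$ are therefore special orthogonal and have different values of $e$. One of these values is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Suppose that the closed fiber $Y$ of $S$ is not $\#_k(S^1\times S^2)$. By prime decomposition and the Poincar\'e conjecture, $Y$ has an irreducible summand $P$ with $\pi_1(P)\neq1$. Let $\mathring{Y}_J$ be any Seifert solid for $J$. Apply Proposition~\ref{prop:key} to $S_0=S\#J$ with $Y_0=Y\#Y_J$, and to the unknot $S_1$ with $Y_1=S^3$.

The preferred spin structure on $Y_0$ determines one on $P$. Choose $\alpha\colon\pi_1(P)\to SO(d)$ as in Lemma~\ref{lem:eta}, and extend it to $\pi_1(Y_0)$ trivially on the other free factors. The standard cobordism from a disjoint union to a connected sum shows that $e(Y_0,\alpha)=e(P,\alpha)\neq0$.

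We claim that $\alpha$ extends over $A$. The group of $S\#J$ is the amalgam of the groups of $S$ and $J$ along a meridian. Abelianizing the second factor gives a map to the group of $S$, whose commutator subgroup is $\pi_1(Y)$. Since $E_0^N$ lifts to the infinite cyclic cover of $X(S\#J)$, we obtain a homomorphism $\pi_1(E_0^N)\to\pi_1(Y)$. On the incoming end, this is the projection $\pi_1(Y)*\pi_1(Y_J)\to\pi_1(Y)$. Thus $\alpha$ extends over $E_0^N$.

The fundamental group of a nonsingular modification of $E_0^N$ is obtained from $\pi_1(E_0^N)$ by adding $r$ generators and $s$ relations, with exponent sum matrix of rank $s$. By Theorem~\ref{thm:GR}, $\alpha$ extends over any such modification. By Proposition~\ref{prop:key}(2), one of these groups is a quotient of $\pi_1(B\circ A)$, compatibly with the maps from the incoming end. Pulling back and restricting to $A$ proves the claim.

Since $A$ is a spin cobordism from $Y_0$ to the simply connected manifold $S^3$, it follows that $e(Y_0,\alpha)=0$. This is a contradiction.
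\end{proof}

\end{document}
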